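\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\GST}{\mathsf{GST}}
\newcommand{\SubP}{\text{-}\mathsf{Subset}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\dive}{{\uparrow}}
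\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{The Ginsburg--Sands theorem and ultrafilters on Scott ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benham, DeLapo, Dzhafarov, Solomon, and Villano proved that the Ginsburg--Sands theorem for $T_1$ countable second-countable spaces is strictly weaker than $\mathsf{ACA}_0$ and strictly stronger than Ramsey's theorem for pairs. We give a short proof of their result. Both separations come from one Mathias forcing, whose reservoirs belong to an ultrafilter on a Scott ideal. The ultrafilter lets us fix the color of the solution before the construction begins, and it makes the solution cohesive. The argument therefore needs no disjunctive requirements and no separate forcing for the cohesive principle.
\end{abstract}

\maketitle

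\section{Introduction}\label{sec:intro}

Ginsburg and Sands \cite{GS} showed in 1979 that every infinite topological space contains a copy of $\omega$ with the indiscrete, initial segment, final segment, discrete, or cofinite topology. Only the last two of these are $T_1$, so every infinite $T_1$ space has an infinite subspace that is discrete or cofinite. The restriction of this statement to countable second-countable spaces is denoted by $\GST_1$. Its place in reverse mathematics is given by the following theorem.

\begin{theorem}[Benham, DeLapo, Dzhafarov, Solomon, and Villano \cite{BDDSV}]\label{thm:main}
Over $\RCA_0$ we have $\ACA_0 \to \GST_1 \to \RT^2_2$. Neither implication reverses, even over $\omega$-models.
\end{theorem}

The purpose of this article is to give a simpler proof. We refer to \cite{DM} for background in computability theory and reverse mathematics, and begin with the combinatorial principles involved.

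\begin{definition}
\
\begin{itemize}
\item $\RT^2_2$ states that every $c : [\mathbb{N}]^2 \to 2$ is constant on the pairs from some infinite set, called \emph{homogeneous} for $c$.
\item $\COH$ states that every sequence $\seq{R_n : n \in \mathbb{N}}$ of sets has an infinite \emph{cohesive} set, that is, a set $C$ with $C \subseteq^* R_n$ or $C \subseteq^* \overline{R_n}$ for each $n$.
\item $\ADS$ states that every infinite linear order has an infinite suborder in which each point has finitely many predecessors, or one in which each point has finitely many successors.
\item $\Sigma^0_2\SubP$ states, for each $\Sigma^0_2$ formula $\varphi(x)$ with parameters, that there is an infinite set on which $\varphi$ always holds or always fails. $\Delta^0_2\SubP$ is its restriction to formulas that are also equivalent to $\Pi^0_2$ formulas.
\end{itemize}
\end{definition}

\noindent We use two standard facts about these principles over $\RCA_0$. Hirschfeldt and Shore \cite[Proposition 2.10]{HS} proved that $\ADS$ implies $\COH$. By work of Cholak, Jockusch, and Slaman \cite{CJS}, Mileti \cite{Mileti}, and Chong, Lempp, and Yang \cite{CLY}, $\RT^2_2$ is equivalent to $\Delta^0_2\SubP + \COH$. Both facts are needed only for the implications in Theorem~\ref{thm:main}.

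The difficult part of the theorem is the construction of an $\omega$-model of $\RT^2_2$ in which $\Sigma^0_2\SubP$ fails \cite[Theorem 7.1]{BDDSV}. The original proof builds an instance by a priority argument. It then preserves two hyperimmunities, one at the level of a set and one at the level of its jump, by means of three nested forcing notions. This is done once for $\Delta^0_2\SubP$ and again for $\COH$.

Le Hou\'erou, Levy Patey, and Mimouni \cite{LLM} simplified this argument and extended it to all levels of the arithmetical hierarchy. Theirs is the work closest to ours. They prove that every $\Delta^0_n$ set has an infinite subset $H$, in it or its complement, that preserves one hyperimmunity relative to $H^{(n-2)}$ and one relative to $H^{(n-1)}$. The proof uses forcing questions, a theory of large, cohesive, and minimal classes, and a disjunctive forcing. We keep their formulation of the invariant, for $n=2$, and give a different proof that it is preserved. We do not recover their theorem for $n \geq 3$.

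Our proof rests on a compactness argument, Lemma~\ref{lem:side}. Given an ultrafilter on a Scott ideal and a partition $\omega = A_0 \sqcup A_1$, it selects one part $A_i$ in which all requirements can be met. We then build a single set $G \subseteq A_i$, with conditions consisting of a finite set and a member of the ultrafilter. Only one kind of requirement has to be checked, since control of the jump follows from it. Moreover, $G$ is almost contained in every member of the ultrafilter, so $\RT^2_2$ is solved in one step. The same forcing also separates $\GST_1$ from $\ACA_0$.

Several ingredients have earlier sources. Forcing with reservoirs in an ultrafilter is due to Mathias \cite{Mathias}, and we color points as in the classical ultrafilter proof of Ramsey's theorem. The use of $\Pi^0_1$ classes of partitions comes from \cite{CJS} and from Dzhafarov and Jockusch \cite{DJ}. Ultrafilters on Scott ideals underlie the cohesive classes of Monin and Patey \cite{MP1}, and choosing a side in advance is in the spirit of their partition genericity \cite{MP2}, which they also applied to the preservation of one hyperimmunity. The contribution here is Lemma~\ref{lem:side} and the way it is combined with these ideas to control a set and its jump together.

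\section{$T_1$ spaces}\label{sec:T1}

This section proves the two implications in Theorem~\ref{thm:main}. The arguments are condensed from \cite[Section 6]{BDDSV}, and we include them to keep the proof complete.

\begin{definition}[Dorais \cite{Dorais}]
A \emph{countable second-countable (CSC) space} consists of a set $X \subseteq \mathbb{N}$, a sequence $\seq{U_n : n \in \mathbb{N}}$ of \emph{basic} subsets that cover $X$, and a function $k$ such that $x \in U_{k(x,m,n)} \subseteq U_m \cap U_n$ whenever $x \in U_m \cap U_n$.
\end{definition}

\noindent Any sequence of subsets of $X$ \emph{generates} a CSC space, whose basic sets are its finite intersections. A space is $T_1$ if for all $x \neq y$ some basic set contains $x$ and omits $y$. A subspace $Y$ of a $T_1$ space is \emph{discrete} if for each $x \in Y$ there is an $n$ with $U_n \cap Y = \set{x}$. It is \emph{cofinite} if $Y \subseteq^* U_n$ whenever $U_n$ meets $Y$. Thus $\GST_1$ asserts that every infinite $T_1$ CSC space has an infinite discrete or cofinite subspace.

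\begin{proposition}\label{prop:decomp}
Over $\RCA_0$, $\GST_1$ is equivalent to $\Sigma^0_2\SubP + \COH$.
\end{proposition}

\begin{proof}
Assume $\Sigma^0_2\SubP + \COH$, and fix an infinite $T_1$ CSC space $X$. Both principles can be applied inside any infinite set, by composing with its increasing enumeration. Take an infinite $C \subseteq X$ cohesive for the basic sets. Then take an infinite $Y \subseteq C$ on which the $\Sigma^0_2$ formula
\[
(\exists n)[x \in U_n \wedge U_n \cap C \text{ is bounded}]
\]
always holds or always fails. If it fails, then each $U_n$ that meets $Y$ almost contains $C$, so $Y$ is cofinite. Suppose it holds, and fix $x \in Y$ and a witness $n$. For each of the finitely many $y \neq x$ in $U_n \cap C$, find a basic set that contains $x$ and omits $y$. Iterating $k$ on these sets and $U_n$ gives a basic set meeting $C$ only in $x$. So $Y$ is discrete.

Now assume $\GST_1$. For $\COH$ it is enough to prove $\ADS$. Given an infinite linear order $\preceq$, generate a space from the sets $I_x = \set{w : w \preceq x}$ and the complements of singletons. This space is $T_1$, and every basic set containing $x$ almost contains $I_x$. In a discrete subspace each point therefore has finitely many predecessors. In a cofinite subspace $Y$ we have $Y \subseteq^* I_x$ for all $x \in Y$, so each point has finitely many successors.

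Finally, let $\varphi(x)$ be $(\exists y)(\forall z)\theta(x,y,z)$ with $\theta$ bounded. The sets
\[
R_{x,s} = \set{w > s : (\forall y \leq s)(\exists z < w)\neg\theta(x,y,z)}
\]
are closed upward. Generate a space on $\mathbb{N}$ from the sets $V_{x,s} = \set{x} \cup R_{x,s}$. It is $T_1$, since $V_{x,y}$ omits $y$ when $y \neq x$. If $\varphi(x)$ holds, then $V_{x,s} = \set{x}$ for some $s$, so $x$ lies in no infinite cofinite subspace. If $\varphi(x)$ fails, then every $R_{x,s}$ is nonempty by $\Sigma^0_1$ bounding. Hence $R_{v,s} \neq \emptyset$ whenever $x \in V_{v,s}$, whether or not $v = x$. By $\Sigma^0_1$ bounding again, every basic set containing $x$ is cofinite, so $x$ lies in no infinite discrete subspace. Thus $\varphi$ is constant on any subspace supplied by $\GST_1$.
\end{proof}

\begin{corollary}\label{cor:impl}
Over $\RCA_0$, $\ACA_0 \to \GST_1 \to \RT^2_2$.
\end{corollary}

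\begin{proof}
$\ACA_0$ proves $\Sigma^0_2\SubP$ and $\COH$, and $\Sigma^0_2\SubP$ implies $\Delta^0_2\SubP$.
\end{proof}

\section{Separating $\GST_1$ from $\RT^2_2$ and $\ACA_0$}\label{sec:sep}

By the results of Section~\ref{sec:T1}, the next theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sep}
\
\begin{enumerate}
\item Some $\omega$-model of $\WKL_0 + \RT^2_2$ does not satisfy $\Sigma^0_2\SubP$.
\item Some $\omega$-model of $\WKL_0 + \Sigma^0_2\SubP + \COH$ does not satisfy $\ACA_0$.
\end{enumerate}
\end{theorem}

A function $h$ \emph{majorizes} $f$ if $h(n) \geq f(n)$ for all $n$. We call $f$ \emph{$X$-hyperimmune} if no $X$-computable function majorizes it. A \emph{Scott ideal} is a Turing ideal that contains a path through each infinite binary tree belonging to it. A set $L = \bigoplus_m Y_m$ \emph{codes} the family $\M = \set{Y_m : m \in \omega}$. All our ultrafilters on a Scott ideal $\M$ are nonprincipal ultrafilters of the Boolean algebra $\M$. Given $L$, the \emph{code} of an ultrafilter $\U$ is the set $\set{m : Y_m \in \U}$. We need two elementary observations about codes.

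First, for every $X$ there is a nonempty $\Pi^0_1(X)$ class $\mathcal{S}(X)$ whose members code Scott ideals containing $X$ (this goes back to Scott \cite{Scott}). Namely, require that $Y_0 = X$ and that, for $m = \seq{e,k}$, the characteristic function of $Y_{m+1}$ agree with $\Phi_e^{Y_0 \oplus \cdots \oplus Y_k}$ wherever the latter converges to $0$ or $1$. Since $k \leq m$, such sequences can be built by recursion. The sets $Y_m$ then form a Turing ideal. For each $Z$ in this ideal, some $Y_m$ differs from $\Phi_x^Z(x)$ at every $x$ where that value is defined, and so has PA degree relative to $Z$.

Second, if $L$ codes a Scott ideal $\M$, then the codes of ultrafilters on $\M$ form a nonempty $\Pi^0_1(L')$ class. They are the $u \in 2^\omega$ such that
\[
\set{x : (\forall m < k)[Y_m(x) = u(m)]}
\]
is infinite for every $k$.

The proof of Theorem~\ref{thm:sep} has three lemmas. The first supplies the instance. The second is a basis theorem for $\Pi^0_1$ classes, which is a special case of a result in \cite{LLM}. The third is the main step. Its first half recovers Patey's theorem \cite{Patey} that the pigeonhole principle preserves one hyperimmunity for arbitrary instances.

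\begin{lemma}\label{lem:ground}
There are a $\Sigma^0_2$ set $S$, an $\emptyset$-hyperimmune function $f$, and an $\emptyset'$-hyperimmune function $g$ such that every infinite subset of $S$ computes a function majorizing $f$, and every infinite subset of $\overline{S}$ computes a function majorizing $g$.
\end{lemma}

\begin{lemma}\label{lem:paths}
Let $f$ be $X$-hyperimmune. Every nonempty $\Pi^0_1(X)$ class has a member $G$ such that $f$ is $(X \oplus G)$-hyperimmune. If $g$ is $X'$-hyperimmune, we can also arrange that $g$ is $(X \oplus G)'$-hyperimmune.
\end{lemma}

\begin{lemma}\label{lem:ultra}
Let $L$ code a Scott ideal $\M$ containing $X$, let $\U$ be an ultrafilter on $\M$ with code $u$, and let $\omega = A_0 \sqcup A_1$. If $f$ is $L$-hyperimmune, then there are $i < 2$ and an infinite $G \subseteq A_i$ such that $G \subseteq^* Y$ for all $Y \in \U$ and $f$ is $(X \oplus G)$-hyperimmune. If $g$ is $(L' \oplus u \oplus A_0)$-hyperimmune, we can also arrange that $g$ is $(X \oplus G)'$-hyperimmune.
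\end{lemma}

We deduce the theorem first and prove the lemmas afterward.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
For (1), fix $S$, $f$, and $g$ as in Lemma~\ref{lem:ground}. Call $X$ \emph{good} if $f$ is $X$-hyperimmune and $g$ is $X'$-hyperimmune. The empty set is good, and goodness is closed downward under $\Tred$. No infinite subset of $S$ or $\overline{S}$ is good.

Let $X$ be good and let $c : [\omega]^2 \to 2$ be $X$-computable. We find an infinite homogeneous set $H$ with $X \oplus H$ good. Lemma~\ref{lem:paths}, applied to $\mathcal{S}(X)$, gives a good $L$ coding a Scott ideal $\M$ that contains $X$. Apply the first half of the same lemma with $L'$ and $g$ in place of $X$ and $f$. This gives an ultrafilter $\U$ on $\M$, with code $u$, such that $g$ is $(L' \oplus u)$-hyperimmune. For $i<2$, put
\[
N_i(x) = \set{y > x : c(x,y) = i}, \qquad A_i = \set{x : N_i(x) \in \U}.
\]
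The sets $A_0$ and $A_1$ partition $\omega$. Given $x$, the oracle $L'$ can find an $m$ with $Y_m = N_0(x)$, so $A_0 \Tred L' \oplus u$. Lemma~\ref{lem:ultra} now gives $i<2$ and an infinite $G \subseteq A_i$ such that $X \oplus G$ is good and $G \subseteq^* N_i(x)$ for every $x \in G$. Let $x_k$ be the least element of $G \cap \bigcap_{j<k} N_i(x_j)$. Then $H = \set{x_0 < x_1 < \cdots}$ is homogeneous and $H \Tred X \oplus G$, as required.

Starting from $X_0 = \emptyset$, use this fact and Lemma~\ref{lem:paths} to build good sets $X_0 \Tred X_1 \Tred \cdots$ such that every coloring of pairs and every infinite binary tree computable from some $X_s$ has a solution computable from a later $X_t$. The ideal generated by these sets satisfies $\WKL_0 + \RT^2_2$ and contains no infinite subset of $S$ or $\overline{S}$.

For (2), fix an $\emptyset$-hyperimmune function $d \Tred \emptyset'$, such as the one in Section~\ref{sec:ground}. We now use only the first halves of Lemmas~\ref{lem:paths} and~\ref{lem:ultra}. Suppose $d$ is $X$-hyperimmune, and let $A$ be any set. Take $L \in \mathcal{S}(X)$ such that $d$ is $L$-hyperimmune, and take any ultrafilter on the ideal coded by $L$. We obtain an infinite subset $G$ of $A$ or $\overline{A}$ such that $d$ is $(X \oplus G)$-hyperimmune. This $G$ is cohesive for every $X$-computable sequence of sets, since the ultrafilter contains each $X$-computable set or its complement. Iterate as before, letting $A$ run through the sets that are $\Sigma^0_2$ in some $X_s$. The resulting ideal satisfies $\WKL_0 + \Sigma^0_2\SubP + \COH$, and $d$ is hyperimmune relative to each of its members. In particular, it omits $\emptyset'$.
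\end{proof}

\subsection{Proving Lemma~\ref{lem:ground}}\label{sec:ground}

For an infinite set $Z$, let $\nu_Z(x)$ be the least element of $Z$ that is at least $x$. Post's construction of a hypersimple set \cite{Post}, relativized to $\emptyset'$, gives a coinfinite $\emptyset'$-c.e.\ set $B$ such that $\nu_{\overline{B}}$ is $\emptyset'$-hyperimmune. Such a $B$ is necessarily infinite. We stretch it by the $\emptyset'$-computable function
\[
d(x) = x + 1 + \sum_{e \leq x,\ \Phi_e(x)\conv} \Phi_e(x),
\]
which eventually exceeds each computable function.

\begin{proof}[Proof of Lemma~\ref{lem:ground}]
Let $a_0 = 0$ and $a_{n+1} = d(a_n)$, and put
\[
S = \bigcup_{n \in B} [a_n,a_{n+1}), \qquad f = \nu_S, \qquad g = \nu_{\overline{S}}.
\]
The set $S$ is c.e.\ in $\emptyset'$, hence $\Sigma^0_2$. For each of the infinitely many $n \notin B$ we have $f(a_n) \geq a_{n+1} = d(a_n)$, so $f$ is $\emptyset$-hyperimmune. For every $n$ we have $g(a_n) = a_m \geq m$, where $m = \nu_{\overline{B}}(n)$. If some $h \Tred \emptyset'$ majorized $g$, then $n \mapsto h(a_n)$ would majorize $\nu_{\overline{B}}$. So $g$ is $\emptyset'$-hyperimmune. Finally, if $Z$ is an infinite subset of $S$ or of $\overline{S}$, then $\nu_Z$ majorizes $f$ or $g$, respectively.
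\end{proof}

\subsection{Forcing with trees}

The two remaining lemmas share a routine genericity argument, which we give once. Fix $X$ and $f$. For a binary string $\sigma$, we write $\Phi_e^{X \oplus \sigma}(n)\conv$ if the computation halts within $|\sigma|$ steps and queries the second half of the oracle only below $|\sigma|$. This relation is $X$-computable and persists under extension of $\sigma$.

\begin{definition}
Let $X \Tred L$. A \emph{tree forcing over $L$} consists of a uniformly $L$-computable sequence of binary trees $T_p$ and a nonempty set $\PP \subseteq \omega$ of \emph{conditions}, such that $T_p$ is infinite for all $p \in \PP$. A condition $q$ \emph{extends} $p$ if $T_q \subseteq T_p$. A condition $p$ \emph{settles} $e$ if, for some $n$, one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi_e^{X \oplus \sigma}(n)\dive$ for all $\sigma \in T_p$;
\item[(b)] $\Phi_e^{X \oplus G}(n)\conv < f(n)$ for all $G \in [T_p]$.
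\end{enumerate}
\end{definition}

\noindent Given countably many dense sets, there is a sequence $p_0,p_1,\ldots$ of conditions, each extending the last, that meets them all. By compactness there is a set $G \in \bigcap_s [T_{p_s}]$. A property holds for \emph{sufficiently generic} $G$ if it holds for all $G$ obtained in this way from a suitable countable family of dense sets.

\begin{lemma}\label{lem:generic}
Suppose that in a tree forcing $\PP$ over $L$, the conditions settling $e$ are dense for every $e$. Then $f$ is $(X \oplus G)$-hyperimmune for sufficiently generic $G$. If $g$ is $(L' \oplus \PP)$-hyperimmune, then $g$ is $(X \oplus G)'$-hyperimmune for sufficiently generic $G$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For the second, put $P = L' \oplus \PP$. Extension is a $\Pi^0_1(L)$ relation on conditions, so it is $P$-computable. Let $k \mapsto \widehat{k}$ be computable, with $\Phi^Z_{\widehat{k}}(n) = \Phi^Z_k(k)$ for all $Z$ and $n$. Say that $p$ \emph{forces $k$ out} if (a) holds for $e = \widehat{k}$ and some $n$. Say that $p$ \emph{forces $k$ in} if $\Phi_k^{X \oplus G}(k)\conv$ for all $G \in [T_p]$. The first relation is $\Sigma^0_2(L)$ and the second is $\Sigma^0_1(L)$ by compactness, so both are $P$-c.e. Both persist under extension, and a condition that settles $\widehat{k}$ forces $k$ in or out.

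Say that $p$ \emph{forces} a string $\tau$ if it forces each $k < |\tau|$ in or out according as $\tau(k)$ is $1$ or $0$. In this case $\tau$ is an initial segment of $(X \oplus G)'$ for every $G \in [T_p]$. If $G$ comes from a sequence $p_0,p_1,\ldots$ that settles every index, then each initial segment of $(X \oplus G)'$ is forced by almost all $p_s$.

Let $D_e$ be the set of conditions $p$ such that, for some $n$, either no extension of $p$ forces a $\tau$ with $\Phi_e^\tau(n)\conv$, or $p$ forces a $\tau$ with $\Phi_e^\tau(n)\conv < g(n)$. If the sequence above also meets $D_e$, then $\Phi_e^{(X \oplus G)'}$ is partial or fails to majorize $g$. It remains to see that $D_e$ is dense. Given $p \notin D_e$ and $n$, the oracle $P$ can search for and find an extension $q_n$ of $p$ forcing a $\tau$ with $\Phi_e^\tau(n)\conv$. Call this value $h(n)$. Since $h \Tred P$, there is an $n$ with $h(n) < g(n)$, and then $q_n \in D_e$.
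\end{proof}

\subsection{Proving Lemma~\ref{lem:paths}}

We use the forcing of Jockusch and Soare \cite{JS}.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Write the given class as $[T]$ for an $X$-computable tree $T$. For each finite $p \subseteq \omega^2$, let
\[
T_p = \set{\sigma \in T : \Phi_e^{X \oplus \sigma}(n)\dive \text{ for all } (e,n) \in p},
\]
and let $\PP$ consist of those $p$ for which $T_p$ is infinite. This is a tree forcing over $X$, and $\PP \Tred X'$.

Fix $p \in \PP$ and $e$. If $p \cup \set{(e,n)}$ is a condition for some $n$, then it extends $p$ and settles $e$ by (a). Otherwise, for each $n$ the oracle $X$ can find a level of $T_p$ on which $\Phi_e^{X \oplus \sigma}(n)$ always converges. Let $h(n)$ be the largest of the resulting values. For some $n$ we have $h(n) < f(n)$, so $p$ itself settles $e$ by (b). Now apply Lemma~\ref{lem:generic}.
\end{proof}

\subsection{Proving Lemma~\ref{lem:ultra}}

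Fix $L$, $\M$, $X$, $\U$, $u$, $A_0$, $A_1$, and $f$ as in the statement.

\subsubsection{Choosing a side}

We consider sets $W$ of triples $(E,n,v)$, where $E$ is a finite set and $n,v \in \omega$. In the application, such a triple records that adding $E$ to the stem of a condition makes a computation converge on $n$ with value $v$.

\begin{definition}
A set $W$ of triples is \emph{large} if it is c.e.\ in a member of $\M$ and, for every $n$ and every $Z \in \U$, it contains a triple $(E,n,v)$ with $E \subseteq Z$.
\end{definition}

\begin{lemma}\label{lem:side}
There is an $i < 2$ such that every large set contains a triple $(E,n,v)$ with $E \subseteq A_i$ and $v < f(n)$.
\end{lemma}

\begin{proof}
Suppose that $W_0$ and $W_1$ are large sets refuting this for $i=0$ and $i=1$, respectively. Say that a triple $(E,n,v) \in W_j$ \emph{catches} a partition $\omega = Z_0 \sqcup Z_1$ \emph{at $n$} if $E \subseteq Z_j$.

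Fix $n$. The partitions not caught at $n$ form a $\Pi^0_1$ class relative to a member of $\M$. No partition in $\M$ belongs to this class, because one of its parts $Z_j$ lies in $\U$ and $W_j$ is large. Since $\M$ is a Scott ideal, the class is empty. By compactness, finitely many triples from $W_0$ and $W_1$ suffice to catch every partition at $n$. It is decidable whether a given finite list does so, and hence $L$ can find such a list uniformly in $n$. Let $h(n)$ be the largest $v$ occurring in it.

As $h \Tred L$, there is an $n$ with $h(n) < f(n)$. Some triple in the $n$th list catches $A_0 \sqcup A_1$. If this triple comes from $W_j$, it has $E \subseteq A_j$ and $v < f(n)$, contrary to the choice of $W_j$.
\end{proof}

\noindent We fix this $i$ from now on.

\subsubsection{Forcing notion for $G$}

A \emph{condition} is a pair $(F,Y)$, where $F \subseteq A_i$ is finite and $Y \in \U$. It is specified by $F$ and an $m$ with $Y = Y_m$. Its tree $T_{(F,Y)}$ consists of the initial segments of the sets $G$ with $F \subseteq G \subseteq F \cup Y$. This is a tree forcing over $L$, and its set of conditions is computable from $u \oplus A_0$.

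\begin{lemma}\label{lem:dense}
For every $e$, the conditions settling $e$ are dense.
\end{lemma}

\begin{proof}
Fix $(F,Y)$. Let $W$ be the set of triples $(E,n,v)$ such that, for some $\sigma \in T_{(F,Y)}$,
\[
E = \set{x : \sigma(x) = 1} \setminus F \quad\text{and}\quad \Phi_e^{X \oplus \sigma}(n)\conv = v.
\]
This set is c.e.\ in $X \oplus Y \in \M$. If it is not large, take $n$ and $Z \in \U$ witnessing this. Then $(F,Y \cap Z)$ extends $(F,Y)$ and settles $e$ by (a).

If $W$ is large, Lemma~\ref{lem:side} gives $(E,n,v) \in W$ with $E \subseteq A_i$ and $v < f(n)$. Let $\sigma$ witness that this triple is in $W$. Then $(F \cup E,\, Y \setminus [0,|\sigma|))$ is a condition extending $(F,Y)$. Every path through its tree extends $\sigma$, so it settles $e$ by (b).
\end{proof}

\subsubsection{Completing the construction}

\begin{proof}[Proof of Lemma~\ref{lem:ultra}]
Let $G$ be sufficiently generic. Lemmas~\ref{lem:generic} and~\ref{lem:dense} give the assertions about $f$ and $g$.

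For each of the countably many $Z \in \U$, the conditions $(F,Y)$ with $Y \subseteq Z$ are dense. Hence $G \subseteq F \cup Z$ for some finite $F \subseteq A_i$. In particular, $G \subseteq^* Z$. Taking $Z = \omega \setminus \set{x}$ for each $x \in G$ shows also that $G \subseteq A_i$.

Finally, given $(F,Y)$ and $k$, the set of triples $(\set{x},n,0)$ with $x \in Y$, $x > k$, and $n \in \omega$ is large. By Lemma~\ref{lem:side} there is an $x > k$ in $Y \cap A_i$, and $(F \cup \set{x},Y)$ extends $(F,Y)$. So the conditions that put a number above $k$ into $G$ are dense, and $G$ is infinite.
\end{proof}

\section{Summary and questions}\label{sec:qs}

The two parts of Theorem~\ref{thm:sep} use the same forcing, and differ in the complexity of the partition $A_0 \sqcup A_1$. For $\RT^2_2$ the partition is computable from $L' \oplus u$, so hyperimmunity relative to the jump can be preserved. An instance of $\Sigma^0_2\SubP$ need only be c.e.\ in that oracle. Hyperimmunity relative to the set itself can still be preserved, but Lemma~\ref{lem:ground} shows that in general the two cannot be preserved together.

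It is also shown in \cite{BDDSV} that $\GST_1$ does not imply $\WKL_0$. This refinement of Theorem~\ref{thm:main} rests on Liu's theorem \cite{Liu}: if $X$ is not of PA degree, then every set has an infinite subset $G$ in it or its complement, and every $X$-computable instance of $\COH$ has a solution $G$, such that $X \oplus G$ is not of PA degree. By Proposition~\ref{prop:decomp}, iterating these two facts gives an $\omega$-model of $\GST_1$ with no set of PA degree. Our method does not replace Liu's argument.

The authors of \cite{BDDSV} ask whether the tree theorem for pairs, $\TT^2_2$, implies $\GST_1$. By Lemma~\ref{lem:ground}, a positive answer to the following question would show that it does not.

\begin{question}
Let $f$ be $X$-hyperimmune and let $g$ be $X'$-hyperimmune. Does every $X$-computable instance of $\TT^2_2$ have a solution $G$ such that $f$ is $(X \oplus G)$-hyperimmune and $g$ is $(X \oplus G)'$-hyperimmune?
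\end{question}

We also do not know how far the simplification extends up the hierarchy.

\begin{question}
Can Lemma~\ref{lem:side} be iterated to give a comparably short proof of the theorem of \cite{LLM} that $\Delta^0_n\SubP$ does not imply $\Sigma^0_n\SubP$ for $n \geq 3$?
\end{question}

\end{document}
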